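\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\End}{\on{End}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Op}{\on{Op}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\gr}{\on{gr}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\hc}{\on{hc}}
\newcommand{\MT}{\on{MT}}
\newcommand{\reg}{{\on{reg}}}
\newcommand{\crit}{{\on{crit}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cg}{\check\g}
\newcommand{\cn}{\check\n}
\newcommand{\cb}{\check\bb}
\newcommand{\cs}{\check\fs}
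\newcommand{\cf}{\check f}
\newcommand{\cG}{\check G}
\newcommand{\cN}{\check N}
\newcommand{\al}{\alpha}
\newcommand{\chal}{\check\alpha}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial_t}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\BV}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\ppart}{(\!(t)\!)}

\begin{document}

\title{Weyl modules and opers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Gaitsgory identified the endomorphisms of a complex Weyl module of critical level with the functions on a space of monodromy-free opers. For every highest weight and every very good prime $p$ (every prime for $GL_n$) we decide whether this isomorphism holds in characteristic $p$. It holds if and only if a weighted version of the Jantzen sum vanishes. We also determine when, in addition, all endomorphisms come from the center.
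\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split simple simply connected group over $\Z$, or $GL_n$. Fix a maximal torus $H$ and a Borel subgroup $B=HN$, with positive roots $\Delta_+$, simple roots $\al_i$ and Weyl group $W$. Put $\ell=\dim H$, and choose a weight $\rho$ with $\langle\rho,\chal_i\rangle=1$ for all $i$. Objects attached to the Langlands dual group $\cG$ will carry a check.

The form $\kappa_\crit(x,y)=-\frac12\on{Tr}(\ad x\ad y)$ on $\g=\Lie G$ is integral. Hence the affine Kac--Moody algebra $\widehat\g_\crit$ is defined over any commutative ring $R$. A $G$-module $V$ gives an induced module
$$
\Ind V=U(t^{-1}\g[t^{-1}])\otimes V,
$$
with compatible actions of $\widehat\g_\crit$ and of the group scheme $G[[t]]$. By an \emph{endomorphism} we mean one that commutes with both actions; in characteristic $0$ the second condition is automatic. For a dominant weight $\la$, let $V_{\la,R}$ be the Weyl module of $G$ over $R$. Then $\BV_{\la,R}=\Ind V_{\la,R}$ is the \emph{Weyl module of critical level}.

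On the dual side we have the space $\Op^{\la,\reg}$ of $\cN[[t]]$-gauge equivalence classes of operators
\begin{equation}\label{laoper}
\pa+\sum_i t^{\langle\la,\chal_i\rangle}\cf_i+b(t),\qquad b(t)\in\cb[[t]].
\end{equation}
The gauge transformation by $t^\la$ maps it to the space $\Op(\D^\times)$ of opers on the punctured disc. Over $\C$, the Feigin--Frenkel theorem identifies $\fZ=\Fun\Op(\D^\times)$ with the center of the completed enveloping algebra at the critical level (see \cite{F}). The main theorem of Frenkel and Gaitsgory \cite{FG} provides a commutative diagram
\begin{equation}\label{diag}
\begin{CD}
\fZ @= \Fun\Op(\D^\times)\\
@VVV @VVV\\
\End\BV_\la @>{\sim}>> \Fun\Op^{\la,\reg}
\end{CD}
\end{equation}
over $\C$, with surjective vertical arrows. (The case of $GL_n$ follows at once from that of $SL_n$.)

This theorem was reproved in \cite{FFR}, extended to an equivalence of categories in \cite{FG2}, and generalized to two singular points for $\mathfrak{sl}_2$ in \cite{FLMM}. These results are in characteristic $0$. In characteristic $p$ the vacuum module $\BV_0$ has been studied by Arakawa--Wang \cite{AW}, Arakawa--Topley--Villarreal \cite{ATV} and Dhillon--Losev \cite{DL}. The last paper identifies $\End\BV_0$ with functions on opers when $p$ exceeds the Coxeter number. We know of no earlier result on \eqref{diag} in characteristic $p$ for $\la\ne0$.

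Here we treat all $\la$. Call a prime \emph{admissible} if $G$ is simple and the prime is very good for $G$, or if $G=GL_n$. For an admissible $p$, the algebra $\fZ$ and the vertical arrows of \eqref{diag} are defined over $\Z_{(p)}$ (Sect.~\ref{opers} and Lemma~\ref{center}). Put
$$
a(\al)=\langle\la+\rho,\chal\rangle,\qquad
\mathsf D(\nu)=\prod_{\gamma\in\Delta_+}\frac{\langle\nu,\check\gamma\rangle}{\langle\rho,\check\gamma\rangle}.
$$
Choose a positive definite $W$-invariant form $(\,,)$ on the weights, let $v_p$ be the $p$-adic valuation, and set
\begin{equation}\label{sum}
\Sigma_p(\la)=\sum_{\al\in\Delta_+}\ \sum_{0<r<a(\al)}
r\,(\al,\al)\,v_p(r)\,\mathsf D\big(s_\al(\la+\rho)+r\al\big).
\end{equation}
Without the factor $r(\al,\al)$, this would be the sum of dimensions computed by Jantzen's formula \cite[II.8.19]{J}. Finally, let $\cg=\bigoplus_{m\in\Z}\cg_m$ be the grading defined by the cocharacter $\la+\rho$, and put
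$$
\cf_{(p)}=\sum_{a(\beta)=p}\cf_\beta\in\cg_{-p},
$$
where $\cf_\beta$ is a Chevalley basis vector of weight $-\check\beta$.

\begin{thm}\label{main}
Let $k$ be a field of admissible characteristic $p$, and $\la$ any dominant weight.
\begin{enumerate}
\item The $\fZ$-algebras $\End\BV_{\la,k}$ and $\Fun\Op^{\la,\reg}_k$ are isomorphic if and only if $\Sigma_p(\la)=0$. In this case $V_{\la,k}$ is simple, and the isomorphism of \cite{FG} is defined over $\Z_{(p)}$ and gives a diagram \eqref{diag} over every $\Z_{(p)}$-algebra.
\item There is a diagram \eqref{diag} over $k$ with surjective vertical arrows if and only if
\begin{equation}\label{C}
\ad\cf_{(p)}:\cg_{m+p}\otimes k\to\cg_m\otimes k\quad\text{is injective for all } m\ge1.
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{cases}
Let $k$ be as above.
\begin{enumerate}
\item The whole theorem of \cite{FG} holds over $k$ if $a(\al)\le p$ for all $\al\in\Delta_+$, and also if $\la=(p-1)\rho$.
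\item We have $\End\BV_{\la,k}\simeq\Fun\Op^{\la,\reg}_k$ whenever $\la$ is minimal among the dominant weights of its linkage class.
\end{enumerate}
\end{cor}

For example, for $SL_2$ the isomorphism holds exactly when $\la\le p-1$ or $\la=2p-1$, and in the last case the center does not give all endomorphisms. No other space can replace $\Op^{\la,\reg}$ for all $\la$, because $\End\BV_{\la,k}$ need not be commutative (Corollary~\ref{noncomm}). We do not give a presentation of this algebra when $\Sigma_p(\la)\neq0$, and we do not treat non-admissible primes.

The reason behind Theorem~\ref{main} is the following. Endomorphisms are always integral over the center. But the map $\Op^{\la,\reg}\to\Op(\D^\times)$, a closed embedding over $\C$, may fail to be finite modulo $p$. We show that this is the only obstruction, and that $\Sigma_p(\la)$ measures the boundary of $\Op^{\la,\reg}$ in a relative compactification. The theorem of \cite{FG} is used in the proof.

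\medskip

In Sect.~\ref{opers} we describe opers over $\Z_{(p)}$. In Sect.~\ref{proof} we deduce Theorem~\ref{main} from three statements: Propositions~\ref{matrix} and~\ref{field}, and Theorem~\ref{finite}. The first is proved in Sect.~\ref{DS} by Drinfeld--Sokolov reduction, the second in Sect.~\ref{curv} by means of the $p$-curvature, and the third in Sect.~\ref{inter} by intersection theory on a Bott--Samelson scheme.

\section{Preliminaries on opers}\label{opers}

From now on $p$ is admissible and $A=\Z_{(p)}$. All our constructions commute with field extensions, so we take $k=\mathbb F_p$.

\subsection{Kostant sections}
The following facts hold over $k$ for both $G$ and $\cG$, see \cite[Sects.~2.2, 2.3, 3.1, 3.2]{R}. Let $f$ be a sum of non-zero negative simple root vectors, one for each simple root.
\begin{itemize}
\item[(K1)] The map $\ad f:\n\to\bb$ is injective. If $\fs$ is a complement to its image, graded by height, then $N\times(f+\fs)\simeq f+\bb$ and $\g=\fs\oplus[f,\g]$.
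\item[(K2)] The natural maps $f+\fs\to\g/\!/G\leftarrow\h/W$ are isomorphisms.
\item[(K3)] We have $\g\simeq\g^*$, and the roots have non-zero differentials. The centralizer of a point of $\h^\reg$ is $H$, so $W$ acts freely on $\h^\reg$.
\end{itemize}
In particular, the regular semisimple locus of $\g$ is $G\times^{N_G(H)}\h^\reg$. Moreover, the maps $G\times(f+\fs)\to\g$ and $G\times\h\to\g$ are generically smooth, hence dominant on jets of every order.

\subsection{Coordinates}
Let $\cf=\sum\cf_i$. Choose a complement $\cs$ to $[\cf,\cn]$ in $\cb$ over $A$, with a basis $\mathsf s_1,\dots,\mathsf s_\ell$ of heights $d_1,\dots,d_\ell$. We have $\sum d_j=|\Delta_+|$ and $\prod d_j!=\prod_{\al>0}\langle\rho,\chal\rangle$.

By (K1) and the usual induction on height, $\cN\ppart$ acts freely on $\pa+\cf+\cb\ppart$ over any $A$-algebra, and each orbit contains a unique operator
\begin{equation}\label{can}
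\pa+\cf+\sum_{j,m}v_{j,m}\,t^{m-d_j-1}\mathsf s_j .
\end{equation}
Thus $\fZ_A$ is a completion of $A[v_{j,m}]_{m\in\Z}$. The completion plays no role, since the $v_{j,m}$ with $m<0$ act by zero on everything below. We will use the subalgebra
$$
\fz_A=A[v_{j,m}]_{m>d_j}\subset\fZ_A ,
$$
which maps isomorphically onto $\Fun\Op^{0,\reg}_A$. Write $F^\la_R=\Fun\Op^{\la,\reg}_R$.

Let $\R$ be the space of operators
\begin{equation}\label{RS}
t\pa+\cf-(\la+\rho)+\sum_{m\ge1}b_mt^m,\qquad b_m\in\cb .
\end{equation}
The group $\cN_1=\ker(\cN[[t]]\to\cN)$ acts on it. Loop rotation makes $\R$ and $\cN_1$ positively graded affine spaces, with finitely many coordinates in each degree.

Conjugating \eqref{can} by $t^\rho$ and multiplying by $t$ gives $t\pa+\cf-\rho+\sum v_{j,m}t^m\mathsf s_j$. By the same induction on height, the operators of this form with $m\geq0$ are a slice for the free action of $\cN[[t]]$ on $t\pa+\cf+\cb[[t]]$. Therefore
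$$
\R/\cN_1=\Spec A[v_{j,m}]_{m\ge1},\qquad \deg v_{j,m}=m .
$$
Likewise, conjugating \eqref{laoper} by $t^{\la+\rho}$ and multiplying by $t$, we find that $\Op^{\la,\reg}=\R^\la/\cN^\la$. Here $\R^\la\subset\R$ is defined by $b_m\in\cb_{<m}$, and $\cN^\la=t^{\la+\rho}\cN[[t]]t^{-\la-\rho}$ has Lie algebra $\prod_m\cn_{\le m}t^m$. The subscripts refer to the grading of $\cg$ by $\la+\rho$.

Up to sign, the linearization of the gauge action at the origin is given in degree $m$ by
$$
T_m=m+\ad(\cf-\la-\rho):\cn\to\cb .
$$
By (K1) and triangularity with respect to height, $T_m$ is injective and $\cb=T_m\cn\oplus\cs$, over $A$ and over $k$, for every $m\in\Z$.

\begin{lem}\label{poly}
\begin{enumerate}
\item $\Op^{\la,\reg}$ is a graded affine space over $A$. Its tangent space at the origin is $\cb_{<m}/T_m\cn_{\le m}$ in degree $m\ge1$, of rank $\ell-\#\{\al:a(\al)=m\}$.
\item Let $M\ge\max a(\al)$, and let $F^\la_{\le M}$ be the subalgebra generated in degrees $\le M$. Then $F^\la=F^\la_{\le M}[v_{j,m}]_{m>M}$, and $F^\la_{\le M}$ is a polynomial ring in $\ell M-|\Delta_+|$ variables.
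\item If $F^\la_k$ is integral over $\fz_k$, then it is a free $\fz_k$-module of rank $\dim V_\la$.
\end{enumerate}
\end{lem}

\begin{proof}
A graded map of positively graded affine spaces with invertible linear part is an isomorphism. Choose complements $C_m$ to the direct summands $T_m\cn_{\le m}\subset\cb_{<m}$. Then the action map $\cN^\la\times\prod C_m\to\R^\la$ is an isomorphism, which proves (1). For $m>M$ the tangent space is $\cb/T_m\cn$, the same as for $\R/\cN_1$. This gives (2).

By (2), the map in (3) is obtained by adjoining free variables to $k[v_{j,m}]_{d_j<m\le M}\to F^\la_{\le M,k}$. This is a finite graded map of polynomial rings of equal dimension, so it is free. Its rank is the ratio of the products of the degrees of the generators, which is $\prod a(\al)/\prod d_j!=\dim V_\la$.
\end{proof}

\begin{lem}\label{surj}
The map $\fZ_k\to F^\la_k$ is surjective if and only if \eqref{C} holds.
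\end{lem}

\begin{proof}
We work over $\bar k$. Surjectivity is equivalent to the injectivity of all tangent maps $\cb_{<m}/T_m\cn_{\le m}\to\cb/T_m\cn$, hence to the injectivity of
$$
\overline T_m:\cg/\cg_{\le m}\to\cg/\cg_{<m},\qquad m\ge1.
$$
Removing the components of degree prime to $p$ one at a time, we conjugate $\cf-(\la+\rho)$ by an element of $\cN_-$ to $f'-(\la+\rho)$, with $f'\in\bigoplus_{j\ge1}\cg_{-jp}$. This conjugation preserves the filtration $\cg_{\le m}$.

Now $T_m$ preserves the degree modulo $p$, and equals $\ad f'$ in degrees congruent to $m$. So the top component of an element of $\ker\overline T_m$ has degree $m+jp$ with $j\ge1$, and is killed by $\ad f'_{-p}$. Conversely, an element of $\cg_{m+p}$ killed by $\ad f'_{-p}$ lies in $\ker\overline T_m$. Thus surjectivity is equivalent to \eqref{C} with $f'_{-p}=\sum_{a(\beta)=p}c_\beta\cf_\beta$ in place of $\cf_{(p)}$.

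Since $\overline T_0$ is injective, so is $\ad f'_{-p}:\cg_p\to\check\h$. This map sends $\check e_\beta$ to $-c_\beta\beta$. Hence the $c_\beta$ are non-zero and the roots $\beta$ are linearly independent. So $f'_{-p}$ is $\check H$-conjugate to $\cf_{(p)}$.
\end{proof}

\subsection{The Miura transformation}
Let $\fH=U(t^{-1}\h[t^{-1}])$. We view it as the algebra of functions of $u(t)=\sum u_nt^n\in\check\h[[t]]$, by letting $x_{-n-1}=x\otimes t^{-n-1}$ be the function $\langle u_n,x\rangle$. Restriction to the operators
\begin{equation}\label{miura}
\nabla_u=\pa+\sum_it^{\langle\la,\chal_i\rangle}\cf_i-u(t)
\end{equation}
defines a graded homomorphism $\MT_\la:F^\la\to\fH$.

\begin{lem}\label{miurainj}
The map $\MT_\la$ is injective over $k$, and hence over $A$.
\end{lem}

\begin{proof}
Take a constant $u\in\check\h^\reg(\bar k)$. The map $\ad\nabla_u:\cn[[t]]\to(\cb/\check\h)[[t]]$ is triangular with respect to height, with diagonal entries $\pa-\chal(u)$. These are invertible, since their $p$th powers are the scalars $-\chal(u)^p$. So the action map from $\cN[[t]]\times\check\h[[t]]$ to the space of operators \eqref{laoper}, truncated at any order, has surjective differential at $(1,u)$ and is dominant. Therefore an invariant function that vanishes on all $\nabla_u$ is zero.
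\end{proof}

\section{Proof of the main theorem}\label{proof}

We compare endomorphisms and functions on opers by mapping both to $\fH$. Write $E(V)=\End(\Ind V)$. By Frobenius reciprocity, $E(V)=\on{Hom}_{G[[t]]}(V,\Ind V)$. It is graded by loop rotation. Each graded component of $E(V_{\la,R})$ is the kernel of the base change to $R$ of a fixed map of free $A$-modules of finite rank.

\subsection{The Harish-Chandra homomorphism}
Let $V$ be $V_{\la,R}$, or a non-zero quotient of $V_{\la,k}$. The weight $\la$ subspace of $\Ind V/(t^{-1}\n[t^{-1}])\Ind V$ is a free $\fH$-module generated by the highest weight vector. The action of endomorphisms on it gives a graded homomorphism
$$
\hc:E(V)\to\fH .
$$

Over $\C$ there is a map from $\BV_\la$ to the Wakimoto module $M_\g\otimes\fH$ that matches the highest weight vectors. The center acts on the Wakimoto module through $\MT_\la$; see \cite[Sect.~6.2]{FG} and \cite[Ch.~8]{F}. The elements of $t^{-1}\n[t^{-1}]$ act only on the Fock module $M_\g$, raising the degree. The same holds for the difference between the action of an element of $t^{-1}\h[t^{-1}]$ and multiplication by it in $\fH$. Hence taking the coefficient of the vacuum vector of $M_\g$ computes $\hc$, and we obtain
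\begin{equation}\label{compat}
\hc(z)=\MT_\la(z),\qquad z\in\fZ .
\end{equation}
Both $\hc$ and $\MT_\la$ are defined over $\Q$. So the theorem of \cite{FG} gives an isomorphism
\begin{equation}\label{FGQ}
\hc:E(V_{\la,\Q})\overset\sim\longrightarrow\MT_\la(F^\la_\Q).
\end{equation}

The next lemma concerns the vacuum module (compare \cite{ATV,DL}). We include a proof in the form that we need.

\begin{lem}\label{center}
The algebra $\fZ_A$ preserves $\BV_{\la,A}$. For every non-zero quotient $V$ of $V_{\la,k}$ it acts by central endomorphisms of $\Ind V$, and \eqref{compat} holds.

Moreover, there are free generators $P_j$ of $k[\g^*]^G$ such that $v_{j,m}$, $m>d_j$, raises the PBW filtration by $d_j+1$ and acts on $\gr\Ind V=V\otimes\Fun(\g^*[[t]])$ as the coefficient of $t^{m-d_j-1}$ in $P_j(y(t))$.
\end{lem}

\begin{proof}
First, $\hc$ is injective on $E(V_{0,k})=(\BV_{0,k})^{G[[t]]}$. Indeed, the symbol of a non-zero element $e$ is an invariant function on $\g^*[[t]]$. Its restriction to $\h^*[[t]]$ is non-zero by dominance, and is the leading term of $\hc(e)$.

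Let $S_j\in\BV_{0,\Q}$ be the invariant vector corresponding to $v_{j,d_j+1}$ under \eqref{FGQ}. If $S_j$ were not integral, a multiple $p^nS_j$ with $n>0$ would reduce to a non-zero element of $\ker\hc$. So $S_j\in\BV_{0,A}$.

The $v_{j,m}$ act as the Fourier coefficients of the field $Y(S_j,t)$ \cite[Sect.~4.3]{F}. This field is an $A$-linear combination of normally ordered products of divided derivatives of currents. So its coefficients preserve $\BV_{\la,A}$ and all its submodules, and commute with all endomorphisms of the quotients. Their commutation with $\widehat\g_\crit$ and $G[[t]]$, and formula \eqref{compat}, are inherited from characteristic $0$.

As $S_j$ has degree $d_j+1$, its component of PBW degree $d_j+1$ is an invariant polynomial $P_j\in S(\g t^{-1})$. By \eqref{compat}, $P_j(u_0)$ for $u_0\in\h^*$ is the $j$th coordinate of the point of $\cf+\cs$ conjugate to $\cf-u_0$. By (K2) for $\cG$ these functions freely generate $k[\h^*]^W$. By (K2) for $G$ the $P_j$ freely generate $k[\g^*]^G$. The symbol of $Y(S_j,t)$ is $P_j(y(t))$, which gives the last assertion.
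\end{proof}

\subsection{Reduction to three statements}
Let $L_\la$ be the simple quotient of $V_{\la,k}$. The following results hold for every dominant $\la$.

\begin{prop}\label{matrix}
Let $V$ be a quotient of $V_{\la,k}$ of dimension $d>0$. Then the $\fz_k$-algebra $E(V)$ embeds into $\on{Mat}_d(\fz_k)$. In particular, its elements are integral over $\fz_k$.
\end{prop}

\begin{prop}\label{field}
The field $\on{Frac}\fH_k$ is finite over the subfield generated by $\MT_\la(\fZ_k)$. The subfield generated by $\hc(E(L_\la))$ contains $\MT_\la(F^\la_k)$.
\end{prop}

\begin{thm}\label{finite}
We have $\Sigma_p(\la)\ge0$, with equality if and only if $F^\la_k$ is integral over $\fZ_k$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
If the $\fZ$-algebras $E(V_{\la,k})$ and $F^\la_k$ are isomorphic, then $\Sigma_p(\la)=0$ by Proposition~\ref{matrix} and Theorem~\ref{finite}.

Conversely, let $\Sigma_p(\la)=0$. Put $E=E(L_\la)$, $d=\dim L_\la$ and $K=\on{Frac}\fz_k$. Identify $F=F^\la_k$ with its image in $\fH_k$, using Lemma~\ref{miurainj}. By \eqref{compat}, the image of $\fZ_k$ in $F$ lies in $\hc(E)$, so it is integral over $\fz_k$. By Theorem~\ref{finite} and Lemma~\ref{poly}(3), $F$ is free of rank $\dim V_\la$ over $\fz_k$.

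The algebra $E_K=E\otimes_{\fz_k}K$ has a faithful module $K^d$. Its quotient $K'=\hc(E)\otimes_{\fz_k}K$ is a finite-dimensional domain, hence a field, and it contains $F$ by Proposition~\ref{field}. Every simple module over a finite-dimensional algebra is a composition factor of any faithful module. Therefore
$$
\dim V_\la=[\on{Frac}F:K]\le[K':K]\le d\le\dim V_\la .
$$
It follows that $L_\la=V_{\la,k}$, that $K'=\on{Frac}F$, and that the faithful module $K^d$ is isomorphic to $K'$. The last fact shows that $\hc$ is injective.

Since $\hc(E)$ is integral over $\fz_k$ and $F$ is integrally closed, we get $\hc(E)\subset F$. In each degree $n$, semicontinuity and \eqref{FGQ} give
$$
\dim E_n\ge\dim E(V_{\la,\Q})_n=\dim F_n .
$$
So $\hc:E\to F$ is an isomorphism, and it is $\fZ$-linear by \eqref{compat}.

The maps of free $A$-modules that define $E(V_{\la,R})$ thus have the same rank over $\Q$ and over $k$. Hence $E(V_{\la,R})=E(V_{\la,A})\otimes R$ for every $A$-algebra $R$. Both $\hc$ and $\MT_\la$ are injective modulo $p$, so $\hc(E(V_{\la,A}))$ and $\MT_\la(F^\la_A)$ are saturated in $\fH_A$. They coincide by \eqref{FGQ}. This proves (1).

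If $\fZ_k\to F^\la_k$ is surjective, then $\Sigma_p(\la)=0$ by Theorem~\ref{finite}. So (2) follows from (1) and Lemma~\ref{surj}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cases}]
Condition \eqref{C} is vacuous if all $a(\al)\le p$. For $\la=(p-1)\rho$ we have $\cf_{(p)}=\cf$, and \eqref{C} follows from (K1).

Suppose that a term of \eqref{sum} is non-zero. Then $p\mid r$, and $s_\al(\la+\rho)+r\al$ is a regular weight strictly between $s_\al(\la+\rho)$ and $\la+\rho$. So it is $W$-conjugate to $\mu+\rho$, with $\mu<\la$ dominant and linked to $\la$. This proves (2).
\end{proof}

\begin{remark}
For $SL_2$, put $a=\la+1$ and count $v_p(r)$ as the number of powers $q=p,p^2,\dots$ dividing $r$. If $nq<a\le(n+1)q$, the contribution of $q$ to \eqref{sum} is a positive multiple of $n\big((4n+2)q-3a\big)$. This is non-negative, and vanishes only for $a\le q$ or $a=2q$. This gives the example in the Introduction.

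Minimality in the linkage class is not necessary. For $\on{Spin}_5$, take $\la+\rho=(p+b,b)$ in the standard coordinates, with $0<2b<p$. Then $\cf_{(p)}=\cf_1$ and \eqref{C} holds, although $(p-b,b)$ is a smaller linked weight.
\end{remark}

\section{Drinfeld--Sokolov reduction}\label{DS}

In this section we prove Proposition~\ref{matrix}. As in \cite{FG}, we let endomorphisms act on the Drinfeld--Sokolov reduction. As in \cite{FFR}, we detect them by evaluating their symbols at regular elements. In characteristic $p$ the reduction must use invariants of groups rather than of Lie algebras, and we construct it one height at a time.

Let $\Psi_0$ be the character of $\n\ppart$ equal to $1$ on the $e_{\al_i,-1}$ and to $0$ on the other basis vectors $e_{\al,n}$. Put
$$
z_{\al,n}=e_{\al,n}-\Psi_0(e_{\al,n}),\qquad \al\in\Delta_+,\ n<0 .
$$
Let $N_j\subset N$ be generated by the root subgroups of height $\ge j$, with Lie algebra $\n_j$, and let $c$ be the maximal height. Set
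$$
Q_c=\Ind V\Big/\sum z_{\al,n}^p\Ind V .
$$
The map $x\mapsto x^p-x^{[p]}-\Psi_0(x)^p$ from $\n\ppart$ to the center of its enveloping algebra is $p$-linear and $N[[t]]$-equivariant. The image of $\n[[t]]$ acts by zero on $\Ind V$. Hence $\n\ppart$ and $N[[t]]$ act on $Q_c$.

Suppose that $Q_j$ carries compatible actions of $(\n/\n_{j+1})\ppart$ and $(N/N_{j+1})[[t]]$. Define
$$
Q_{j-1}=\Big(Q_j\Big/\sum_{\on{ht}\al=j,\ n<0}z_{\al,n}Q_j\Big)^{(N_j/N_{j+1})[[t]]}.
$$
Since $N_j/N_{j+1}$ is central in $N/N_{j+1}$, this makes sense, and for $j\ge2$ the construction can be repeated. The algebra $E(V)$ acts on every $Q_j$. We will show that $Q_0$ is a faithful $E(V)$-module, free of rank $d$ over $\fz_k$.

Modify both the loop grading and the PBW filtration of $\Ind V$ by adding $\on{ht}(\la-\nu)$ on the subspace of weight $\nu$. Then $z_{\al,n}$ is homogeneous of degree $-n-\on{ht}\al$, and has filtration degree $1-\on{ht}\al$. Only finitely many $z_{\al,n}$ have degree $\le0$. By the PBW theorem, the grading of $Q_c$ is therefore bounded below, with finite-dimensional components. So all filtrations below are finite in each degree.

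Identify $\g^*$ with $\g$, and denote the symbols of the $z_{\al,n}$ by the same letters. Let $Y_j\subset\g[[t]]$ be the $N[[t]]$-stable subscheme defined by
$$
z_{\al,n}=0\quad(\on{ht}\al>j),\qquad z_{\al,n}^p=0\quad(\on{ht}\al\le j).
$$
Then $Y_0=f+\bb[[t]]$ with $f$ as in (K1), and $\gr Q_c=V\otimes\Fun Y_c$. Put
$$
Y_j'=Y_j\cap\big(f+(\fs\oplus\n_-)[[t]]\big)
=(f+\fs[[t]])\times\Spec k[z_{\al,n}]_{\on{ht}\al\le j}/(z_{\al,n}^p).
$$
By (K1), the action map $N\times(f+\fs+\n_-)\to\g$ is \'etale along $N\times(f+\fs)$, and identifies this subscheme with $f+\bb$. So it identifies their formal neighborhoods. Applying this to points over the rings $R[t]/t^n$, we obtain
\begin{equation}\label{prod}
Y_j\simeq N[[t]]\times Y_j'.
\end{equation}

\begin{lem}
For $0\le j\le c$ we have $\gr Q_j=(V\otimes\Fun Y_j)^{N_{j+1}[[t]]}$.
\end{lem}

\begin{proof}
Assume this for some $j\geq1$. By \eqref{prod},
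$$
\gr Q_j\simeq\Fun\big((N/N_{j+1})[[t]]\big)\otimes V\otimes\Fun Y_j',
$$
with the group acting on the first factor. The functions $z_{\al,n}$ of height $j$ are $N[[t]]$-invariant on $Y_j$, so they act on the last factor. Thus $\gr Q_j$ is free over $k[z_{\al,n}]_{\on{ht}\al=j}/(z_{\al,n}^p)$. Lifting a homogeneous basis, we see that the quotient $Q'$ of $Q_j$ by these $z_{\al,n}$ satisfies
$$
\gr Q'\simeq\Fun\big((N/N_{j+1})[[t]]\big)\otimes V\otimes\Fun Y_{j-1}'.
$$
This module has no higher cohomology for $(N_j/N_{j+1})[[t]]$.

Give the group coordinate dual to $e_{\al,n}$, $n\ge0$, degree $n+\on{ht}\al$ and filtration degree $\on{ht}\al$. The standard cochain complex of $Q'$ is then filtered, and each of its terms is finite-dimensional in each degree. By the vanishing above, taking invariants commutes with $\gr$. This is the assertion for $j-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{matrix}]
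We have shown that $\gr Q_0=V\otimes\Fun(f+\fs[[t]])$. By Lemma~\ref{center} and (K2), the symbols of the generators of $\fz_k$ are coordinates on $f+\fs[[t]]$. So $Q_0$ is free of rank $d$ over $\fz_k$.

Let $0\ne e\in E(V)$. Its PBW symbol is a non-zero $G[[t]]$-equivariant map $\g[[t]]\to\End_kV$. Since $e$ preserves weights, the induced map on $\gr Q_0$ is the restriction of this symbol to $f+\fs[[t]]$. The restriction is non-zero by dominance. Hence $Q_0$ is faithful. Integrality follows from the Cayley--Hamilton theorem.
\end{proof}

\section{The $p$-curvature}\label{curv}

We now prove Proposition~\ref{field}. Let $\K=\on{Frac}\fH_k$, and let $\K_0$ be the subfield generated by $\MT_\la(\fZ_k)$. Write $\la=\la_0+p\la_1$ with $0\le\langle\la_0,\chal_i\rangle<p$. The stabilizer $W_1\subset W$ of $\la_1$ is generated by the $s_i$ with $\langle\la,\chal_i\rangle<p$.

\subsection{A Galois extension}
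Let $u\in\check\h\otimes\K[[t]]$ be the tautological series, and put
$$
\psi(t)=u^{[p]}+\pa^{p-1}u,\qquad \psi_0=\psi(0).
$$
For $x\in\h_k$ we have $\langle\psi_0,x\rangle=x_{-1}^p-x_{-p}$. So the coordinates of $\psi_0$ are algebraically independent, and $W$ acts on the field $k(\psi_0)$.

\begin{lem}\label{galois}
The extension $\K/\K_0$ is finite, and $\MT_\la(F^\la_k)\subset\K_0\cdot k(\psi_0)^{W_1}$.
\end{lem}

\begin{proof}
Let $\nabla=t^\la\nabla_ut^{-\la}=\pa+\cf-\la/t-u$. Its canonical form $n\nabla n^{-1}$, where $n\in\cN(\K\ppart)$, is defined over $\K_0$. Hence so is the $p$-curvature $\Phi$ of this canonical form.

Logarithmic derivatives, such as $\la/t$, have zero $p$-curvature. So the $p$-curvature of $\nabla$ lies in $\cb_-$ and has Cartan component $-\psi(t)$. Thus the image of $\psi(t)$ in $\check\h/W$ is defined over $\K_0$. The map $\check\h\to\check\h/W$ is \'etale at $\psi_0$. By Hensel's lemma, $\psi(t)$ is defined over $\K_1=\K_0(\psi_0)$.

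The element $\Phi$ is regular semisimple, and $\Ad(n)\cb_-$ is the unique Borel subalgebra that contains it with Cartan component $-\psi(t)$. By (K3), this Borel subalgebra is defined over $\K_1\ppart$. As $\cN\to\cG/\check B_-$ is an open embedding, $n$ is defined over $\K_1\ppart$, and hence so is $u$. Therefore $\K=\K_0(\psi_0)$. Since $k(\psi_0)^W\subset\K_0$, the extension $\K/\K_0$ is Galois, and its group embeds in $W$ through the action on $\psi_0$.

It remains to realize each generator $s_i$ of $W_1$ by an automorphism that fixes $\MT_\la(F^\la_k)$. We use the familiar Riccati deformation of a Miura oper (compare \cite{MV}). Put $m=\langle\la,\chal_i\rangle<p$ and $b=\chal_i(u)$. The operator $(\pa+b)^p=\chal_i(\psi)$ is a unit of $\K[[t^p]]$. So the equation $(\pa+b)y=t^m$ has the solution
$$
y=\chal_i(\psi)^{-1}(\pa+b)^{p-1}t^m\in\K[[t]].
$$
The constant term of $(\pa+b)^{p-1}t^m$ is non-zero, because for constant $b$ it specializes to $\binom{p-1}m m!\,b^{p-1-m}$. Hence $y$ is invertible.

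The gauge transformation by $\exp(y^{-1}\check e_i)\in\cN(\K[[t]])$ takes $\nabla_u$ to $\nabla_{\tilde u}$, where
$$
\tilde u=u-t^my^{-1}\al_i=s_iu-(y'/y)\al_i .
$$
So the homomorphism $\fH_k\to\K$, $u\mapsto\tilde u$, fixes $\MT_\la(F^\la_k)$ and sends $\psi$ to $s_i\psi$. It is injective, since the domain $\fH_k$ is algebraic over $\MT_\la(F^\la_k)$. It therefore extends to the required element of $\on{Gal}(\K/\K_0)$.
\end{proof}

\subsection{Endomorphisms from the $p$-center}
For $x\in\g_k$ put $\pi(x)=x_{-1}^p-(x^{[p]})_{-p}$, as in \cite{AW}. This is additive in $x$. It is central in the enveloping algebra: the scalar terms in its commutator with $y_p$ are multiples of $\kappa_\crit(x,(\ad x)^{p-1}y)=0$ and of $p$. We extend $\pi$ to other coefficient rings $p$-linearly.

\begin{lem}\label{equiv}
On any induced module we have $g\,\pi(x)\,g^{-1}=\pi(\Ad g(0)\,x)$ for $g\in G[[t]]$.
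\end{lem}

\begin{proof}
The action of $\g[[t]]$ is restricted. So Jacobson's formula shows that the two sides differ by a scalar, which is zero for constant $g$. Hence the elements of the first congruence subgroup that commute with all $\pi(x)$ form a normal subgroup $C$ of $G[[t]]$. We must show that $C$ is the whole first congruence subgroup.

Let $g=\nu(s)$, with $\nu$ a cocharacter and $s\in1+tR[[t]]$. Write $s'/s=\sum a_nt^{n-1}$. Then $a_p=a_1^p$, since $s'/s$ has zero $p$-curvature. For a root vector $x$ no central terms occur, and the scalar is zero. For $x\in\h_k$, conjugation by $g$ adds $\kappa a_n$ to $x_{-n}$, where $\kappa=\pm\kappa_\crit(\nu,x)\in\mathbb F_p$. So the scalar is $\kappa^pa_1^p-\kappa a_p=0$. Thus $\nu(s)\in C$.

The commutator of $\nu(s)$ with $\exp(e_\al)$ is $\exp((s^{\langle\al,\nu\rangle}-1)e_\al)$. By (K3) we may choose $\langle\al,\nu\rangle$ prime to $p$. Hence $C$ contains $\exp(tR[[t]]e_\al)$ for every root $\al$, and the lemma follows.
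\end{proof}

For a $G$-module $U$, let $\mathcal C(U)=(S(\g)\otimes\End_kU)^G$ be Kirillov's family algebra \cite{K}, and let $U^{(1)}$ be the Frobenius twist of $U$. We have $\Ind(V\otimes U^{(1)})=\Ind V\otimes U^{(1)}$, with $\widehat\g_\crit$ acting on the first factor. By Lemma~\ref{equiv}, substituting $\pi(x)$ for $x\in\g$ defines a homomorphism
\begin{equation}\label{kir}
\mathcal C(U)\to E(V\otimes U^{(1)}),\qquad\varphi\mapsto\tilde\varphi .
\end{equation}
Taking symbols shows that it is injective for $V\neq0$. By (K3), after inverting the discriminant, $\mathcal C(U)$ becomes the algebra of $N_G(H)$-equivariant maps $\h^{*,\reg}\to\End_kU$.

\begin{proof}[Proof of Proposition~\ref{field}]
The first assertion is part of Lemma~\ref{galois}. By that lemma and \eqref{compat}, it remains to show that the field generated by $\hc(E(L_\la))$ contains $k[\psi_0]^{W_1}$.

By Steinberg's theorem, $L_\la=L_{\la_0}\otimes U^{(1)}$ with $U=L_{\la_1}$. The central elements $\pi(e_\al)$, $\al\in\Delta_+$, act by zero on the coinvariants that define $\hc$. Comparing weights, we find that $\hc(\tilde\varphi)$ is the eigenvalue of $\varphi(\psi_0)$ on the highest weight line of $U$. In particular, $\hc(E(L_\la))$ contains the discriminant of $\psi_0$.

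Given $\theta\in k[\h^*]^{W_1}$, consider the $N_G(H)$-equivariant map
$$
y\mapsto\sum_{w\in W/W_1}\theta(w^{-1}y)\on{pr}_{w\la_1},
$$
where $\on{pr}_\nu$ is the projection onto the weight space of weight $\nu$. After multiplication by a power of the discriminant, it extends to some $\varphi\in\mathcal C(U)$. Then $\hc(\tilde\varphi)$ equals $\theta(\psi_0)$ times that power of the discriminant of $\psi_0$.
\end{proof}

\begin{cor}\label{noncomm}
If $V_\nu$ has a weight of multiplicity greater than one and $\la=(p-1)\rho+p\nu$, then $\End\BV_{\la,k}$ is not commutative.
\end{cor}

\begin{proof}
We have $V_{\la,k}=V_{(p-1)\rho,k}\otimes V_{\nu,k}^{(1)}$ by \cite[II.3.19]{J}. The algebra $\mathcal C(V_{\nu,k})$ is not commutative, as its geometric generic fiber over $\h^*/W$ is $\End_HV_\nu$. Now use \eqref{kir}.
\end{proof}

\section{Proof of Theorem~\ref{finite}}\label{inter}

We compactify $\Op^{\la,\reg}$ by letting the lattice on which the connection is regular degenerate in the affine Grassmannian. We then compute the degree of the boundary. The tools are Demazure's resolution \cite{D}, the rank one correspondences familiar from \cite{BR}, and a push-forward formula of the kind used for Chern classes of Schubert cells in \cite{AM}. For an arithmetic interpretation of the unweighted Jantzen sum, see \cite{KK}.

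Schemes are over $A$ unless indicated otherwise. We use Chow groups equivariant for loop rotation, and refined Gysin maps, as in \cite[Chs.~6, 20]{Fu} and \cite{EG}. A flat $A$-scheme of relative dimension $\delta$ has dimension $\delta+1$.

\subsection{The compactification}
Let $O=\cN_1t^{\la+\rho}\simeq\cN_1/\cN^\la$ be the orbit in the affine Grassmannian $\cG\ppart/\cG[[t]]$, and let $\overline O$ be its closure. Only finitely many orbits $\cN\ppart t^{\mu+\rho}$ meet $\overline O$. Choose $M$ larger than all $\langle\mu+\rho,\chal\rangle$ for these $\mu$, and put $\delta=\ell M-|\Delta_+|$.

Let $P\subset\R$ consist of the operators \eqref{RS} with $b_m\in\cs$ for $m\le M$ and $b_m=0$ for $m>M$. Since $\cb=T_m\cn\oplus\cs$, we have $P=\Spec A[v_{j,m}]_{1\le m\le M}$. Define
$$
\Y=\{(\xi,g)\in P\times\overline O:\ g^{-1}\xi g\in t\pa+t\cg[[t]]\},\qquad \Y^\circ=\Y\cap(P\times O).
$$

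\begin{lem}\label{dim}
We have $\Y^\circ=\Spec F^\la_{\le M}$ and $\dim\Y_k\le\delta$. Every irreducible closed subset of $\Y_k$ of dimension $\delta$ has image of dimension $\delta$ in $P_k$.
\end{lem}

\begin{proof}
If we allow arbitrary $b_m\in\cs$ for all $m$, then $P$ becomes a slice for the action of $\cN_1$ on $\R$, and $\Y^\circ$ becomes $\R^\la/\cN^\la$. The coordinates of degree $>M$ do not enter the equations. This gives the first assertion.

Stratify $\Y_k$ by the condition $g=nt^{\mu+\rho}$, $n\in\cN\ppart$. The coefficient of $\cf_i$ in $t^{-1}g^{-1}\xi g$ is $t^{\langle\mu,\chal_i\rangle}$. So $\mu$ is dominant, and the stratum maps to $\Op^{\mu,\reg}_k$, compatibly with the functions $v_{j,m}$.

The induced map to $\Spec F^\mu_{\le M,k}$ is injective on geometric points. Indeed, the image determines the $v_{j,m}$ with $m\le M$, hence $\xi$. It then determines the point of $\Op^{\mu,\reg}$, by Lemma~\ref{poly}(2). Finally it determines $g$, because $\cN\ppart$ acts freely.

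So each stratum has dimension at most $\delta$, and a subset of dimension $\delta$ in it dominates $\Spec F^\mu_{\le M,k}$. By Proposition~\ref{field} and Lemmas~\ref{miurainj} and~\ref{poly}(2), applied to $\mu$, the ring $F^\mu_{\le M,k}$ is algebraic over the image of $k[v_{j,m}]_{1\le m\le M}$. This proves the last assertion.
\end{proof}

\subsection{The resolution}
Let $I^\pm\subset\Gm\ltimes\cG[[t]]$ be the Iwahori subgroups attached to $\check B$ and $\check B_-$. Write $(\chal,j)$ for the affine root of $\check e_\al t^j$. Choose a minimal gallery
$$
I^-=I_0,\ I_1,\ \dots,\ I_n=t^{\la+\rho}I^+t^{-\la-\rho}
$$
of Iwahori subgroups containing $\Gm\times\check H$. Let $\beta_i$ be the affine root that occurs in $I_{i-1}$ but not in $I_i$. The $\beta_i$ run once through the affine roots of $I_0$ that do not occur in $I_n$, namely
$$
(\chal,j),\qquad\al\in\Delta_+,\quad 0<j<a(\al).
$$
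For $\beta_i=(\chal,j)$ put $r_i=a(\al)-j$. With $\eta=t\pa-(\la+\rho)$, we have $\beta_i(\eta)=-r_i$.

Let $\mathsf P_i$ be the parahoric subgroup generated by $I_{i-1}$ and $I_i$, and set
$$
Z_i=\mathsf P_1\times^{I_1}\dots\times^{I_{i-1}}\mathsf P_i/I_i,\qquad Z=Z_n .
$$
The $\mathbb P^1$-bundle $Z_i\to Z_{i-1}$ has a section $\Theta_i$, given by the $I_{i-1}$-fixed point $s_{\beta_i}I_i$. Let $\mathcal T_i$ be its relative tangent bundle. We keep this notation for pull-backs. The $I_0$-equivariant map
$$
q:Z\to\overline O,\qquad(g_1,\dots,g_n)\mapsto g_1\cdots g_nt^{\la+\rho},
$$
identifies the affine space $Z\setminus\bigcup\Theta_i$ with $O$, and maps $\bigcup\Theta_i$ to $\overline O\setminus O$.

Let $\mathcal L$ be the ample determinant line bundle attached to a faithful representation of $\cG$ with weights $\chi$. Rescaling $\Sigma_p$ by a positive number, we may assume that $(\nu,\nu)=\frac12\sum_\chi\langle\nu,\chi\rangle^2$. Then
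\begin{equation}\label{chev}
q^*\mathcal L\simeq\mathcal O(\Theta),\qquad
\Theta=\sum_ic_i\Theta_i,\qquad c_i=r_i(\al,\al)\ \text{ for }\beta_i=(\chal,j).
\end{equation}
Indeed, the $\Theta_i$ generate $\on{Pic}Z$. Consider the curve $\{(1,\dots,g_i,\dots,1)\}$, where $g_i$ runs through the copy of $SL_2$ attached to $\beta_i$. It meets $\Theta_i$ once, transversally, and misses the other divisors. Its image joins $t^{\la+\rho}$ to $t^{\la+\rho-r_i\al}$. The weights of the cocharacter $\al$ on the fibers of $\mathcal L$ at these two points differ by $r_i\sum_\chi\langle\al,\chi\rangle^2$, and its tangent weight is $2$. This gives the degree $c_i$. After twisting $\mathcal L$ by a character, the isomorphism \eqref{chev} is $\Gm$-equivariant.

\medskip

We next define closed subschemes $X_i\subset P\times Z_i$ on which
\begin{equation}\label{inv}
\xi_i:=\Ad(g_1\cdots g_i)^{-1}\xi\ \in\ \eta+\Lie I_i^u,
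\end{equation}
where $I_i^u$ is the pro-unipotent radical. Start with $X_0=P$.

On the $\mathbb P^1$-bundle over $X_{i-1}$, the element $\xi_{i-1}$ induces a vertical vector field that vanishes along $\Theta_i$. We regard it as a section of $\mathcal T_i(-\Theta_i)$, and let $X_i$ be its zero scheme.

Explicitly, write $\xi_{i-1}=\eta+b\,e_{\beta_i}$ in the Levi quotient of $\Lie\mathsf P_i$. In the chart $g_i=\exp(ye_{\beta_i})$, the equation of $X_i$ is $b-r_iy=0$. In the chart $g_i=\exp(ze_{-\beta_i})s_{\beta_i}$, it is $bz-r_i=0$. In the second chart, the Cartan component of $\xi_i$ on $X_i$ is $s_{\beta_i}(\eta+r_i\beta_i^\vee)=\eta$, where $\beta_i^\vee$ is the coroot. So \eqref{inv} holds in both charts. Setting $z=0$, we also see that
\begin{equation}\label{res}
\text{the section defining $X_i$ restricts to the constant $\pm r_i$ on $\Theta_i$.}
\end{equation}

By \eqref{inv}, on $X_n$ we have $\Ad(t^{-\la-\rho})\xi_n\in t\pa+\cn+t\cg[[t]]$. The component in $\cn$ is a section of a vector bundle $\mathcal E$, associated with an $I_n$-module whose weights are $(\check\gamma,a(\gamma))$, $\gamma\in\Delta_+$. Let $X\subset X_n$ be its zero scheme. Then $q$ maps $X$ properly to $\Y$.

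Away from $\Theta$, the map $q$ identifies $X$ with $\Y^\circ$. Indeed, if the vector field of $\xi$ vanishes at a point of $O\subset Z$, then it vanishes at the image of this point in every $Z_i$. By \eqref{res}, $X\cap\Theta$ is supported in the special fiber.

Applying to $[P]$ the successive flat pull-backs and refined Euler classes of these sections, we obtain a class $[X]^{\on{vir}}$ of dimension $\delta+1$ on $X$. Let $\overline X$ be the closure of $\Y^\circ$ in $X$. Over $\Q$ every $X_i$ is isomorphic to $P$, and $X=\Y^\circ$ is reduced of the expected dimension. Hence
\begin{equation}\label{vir}
[X]^{\on{vir}}=[\overline X]+\omega,
\end{equation}
where $\omega$ is a class of dimension $\delta+1$ on $X_k$.

\subsection{The degree of the boundary}
The equivariant Chow ring of $P_k$ is $\Z[\epsilon]$, where $\epsilon$ is the class of the tautological character of $\Gm$. The push-forward to $P_k$ of a class of dimension $\delta$ on $X_k$ is a multiple of $\epsilon^{|\Delta_+|}$. We call the coefficient its \emph{degree}. As $\Gm$ acts on $P$ with positive weights, the class of any non-empty invariant subvariety of $P_k$ is a positive multiple of a power of $\epsilon$.

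\begin{lem}\label{degree}
If $\beta_i=(\chal,j)$, then
$$
\deg\big(\Theta_i\cdot[X]^{\on{vir}}\big)=v_p(r_i)\prod_{\gamma\in\Delta_+}\langle s_\al(\la+\rho)+r_i\al,\check\gamma\rangle .
$$
\end{lem}

\begin{proof}
Refined Gysin maps commute with each other and with flat pull-back. So we may intersect with $\Theta_i$ before imposing the $i$th equation. By \eqref{res}, that equation then becomes $r_i=0$, and imposing it is $v_p(r_i)$ times specialization to $k$. Hence the required push-forward is $v_p(r_i)$ times the push-forward, along $(P\times Z)_k\to P_k$, of
\begin{equation}\label{class}
[\Theta_i]\cdot c_{\on{top}}(\mathcal E)\cdot\prod_{l\ne i}c_1\big(\mathcal T_l(-\Theta_l)\big).
\end{equation}

A polynomial $\phi$ in the characters of $\Gm\times\check H$ defines a characteristic class of the tautological $I_l$-torsor on $Z_l$. Push-forward to $Z_{l-1}$ sends $\phi$ to $(\phi-s_{\beta_l}\phi)/\beta_l$, and $c_1(\mathcal T_l)=\beta_l$. Therefore it acts as follows:
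$$
\phi\cdot c_1(\mathcal T_l)\mapsto\phi+s_{\beta_l}\phi,\qquad
\phi\cdot[\Theta_l]\mapsto s_{\beta_l}\phi,\qquad
\phi\cdot c_1(\mathcal T_l(-\Theta_l))\mapsto\phi .
$$
The class $c_{\on{top}}(\mathcal E)$ is given by the product $\Pi$ of the affine roots $(\check\gamma,a(\gamma))$. So \eqref{class} pushes forward to $s_{\beta_i}\Pi$, restricted to the loop rotation torus. Since $s_{\beta_i}(t\pa)=t\pa-j\al$, its coefficient is
$$
\Pi(t\pa-j\al)=\prod_{\gamma\in\Delta_+}\langle\la+\rho-j\al,\check\gamma\rangle .
$$
Finally, $\la+\rho-j\al=s_\al(\la+\rho)+r_i\al$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
By Lemma~\ref{dim}, $\Y_k$ carries no non-zero classes of dimension $\delta+1$. So $q_*\omega=0$. By \eqref{chev} and the projection formula, $\deg(\Theta\cdot\omega)=0$. Now \eqref{vir} and Lemma~\ref{degree} give
$$
\deg\big(\Theta\cdot[\overline X]\big)=\Sigma_p(\la)\prod_{\gamma\in\Delta_+}\langle\rho,\check\gamma\rangle .
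$$
The cycle $\Theta\cdot[\overline X]$ is effective, with support $\overline X\setminus\Y^\circ$. Hence $\Sigma_p(\la)\ge0$, and $\Sigma_p(\la)=0$ if $\overline X=\Y^\circ$.

Suppose that $\overline X\ne\Y^\circ$. Then $q(\overline X)\setminus\Y^\circ$ is non-empty. It is the complement of a dense affine open subset, so it has pure codimension one in $q(\overline X)$. Thus it is a subset of dimension $\delta$ in $\Y_k$. By Lemma~\ref{dim}, its image in $P_k$ has dimension $\delta$, and so $\Sigma_p(\la)>0$.

We conclude that $\Sigma_p(\la)=0$ if and only if the affine morphism $\Y^\circ\to P$ is proper, that is, finite. By Nakayama's lemma, applied in each degree, finiteness may be checked over $k$. By Lemmas~\ref{dim} and~\ref{poly}(2), it is then equivalent to the integrality of $F^\la_k$ over $\fZ_k$.
\end{proof}

\end{document}
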